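\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathit{Set}}
\newcommand{\PMet}{\mathit{PMet}}
\newcommand{\LF}{\overline{F}}
\newcommand{\final}[1]{\llbracket #1\rrbracket}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Coalgebraic Behavioral Metrics via a Supremum and a Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldan, Bonchi, Kerstan and K\"onig proved that a final coalgebra of a set functor carries a pseudometric which makes it final for any given lifting of the functor to pseudometric spaces. For liftings that preserve isometries, the resulting distance is a least fixed point on each coalgebra. For liftings that preserve metrics, it vanishes exactly on behaviorally equivalent states.

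We prove these statements directly from the definitions. The pseudometric is a single pointwise supremum, chosen so that finality is built into it, and it separates points because its metric quotient is again a coalgebra. The proof needs no fixed-point theorem, no ordinals and no final chain. It also yields a necessary and sufficient condition for the final coalgebra to be a metric space.
\end{abstract}

\maketitle

\section{Introduction}

A small change in a transition probability or a numerical output usually destroys the equivalence of two states. Behavioral distances record how large the effect of such a change is. The theory of coalgebras \cite{Rut00} allows one to define them for many kinds of systems at once. A system is a function $c\colon X\to FX$ for a functor $F$ on $\Set$, and a final coalgebra $z\colon Z\to FZ$ collects the behaviors of all such systems. A distance on $Z$ therefore gives a distance on the states of every system.

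Baldan, Bonchi, Kerstan and K\"onig \cite{BBKK18} obtain this distance from a lifting $\LF$ of $F$ to pseudometric spaces. The lifting determines a fixed-point equation for pseudometrics on each coalgebra $c$, with least solution $d_c$. Their main result has three parts \cite[Theorems~6.2, 6.7 and~6.10]{BBKK18}.
\begin{itemize}
\item[$\triangleright$] The space $(Z,d_z)$ carries a final $\LF$-coalgebra.
\item[$\triangleright$] If $\LF$ preserves isometries, then $d_c$ is the distance between behaviors in $(Z,d_z)$.
\item[$\triangleright$] If $\LF$ preserves metrics and the final chain of $F$ converges, then $d_z$ is a metric.
\end{itemize}

The original proof of the first part has two stages. It constructs $d_c$ by the Knaster--Tarski theorem, and then compares different coalgebras by pushing pseudometrics forward along homomorphisms. The shortest later proof that we know, by Hofmann and Nora \cite{HN20}, has the same two stages. For the third part, the only proof we know in the literature is the original one, which runs three transfinite inductions along the final chain.

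In this paper we replace the two stages by one. We take the supremum of all pseudometrics on $X$ for which every homomorphism from an $\LF$-coalgebra into $c$ is nonexpansive. One inequality shows that this supremum is $d_c$ (Lemma~\ref{lem:sup}), and the comparison between coalgebras then holds by definition. For the third part we replace the final chain by a quotient argument, adapted from the theory of two-valued bisimulations \cite{AM89,MV15,FGH23}. This proves all three statements for arbitrary functors and liftings, without using the hypothesis on the final chain (Theorem~\ref{thm:main}).

\medskip\noindent\textbf{Synopsis.}
Section~\ref{sec:motivation} illustrates the idea and Section~\ref{sec:pmet} fixes the definitions. The proof of the main theorem is in Section~\ref{sec:main}, followed by an exact criterion for $d_z$ to be a metric. Section~\ref{sec:liftings}, on which that proof does not depend, verifies its hypotheses for the two liftings of \cite{BBKK18}. We compare with earlier work in Section~\ref{sec:conclusion}.

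\medskip\noindent\textbf{Notation.}
Throughout, $F$ is an endofunctor on $\Set$. A \emph{homomorphism} from a coalgebra $b\colon Y\to FY$ to a coalgebra $c\colon X\to FX$ is a map $f\colon Y\to X$ with $c\circ f=Ff\circ b$. A coalgebra $z\colon Z\to FZ$ is \emph{final} if each coalgebra $c$ has exactly one homomorphism $\final{\cdot}_c$ to $z$. The same terms apply to endofunctors on other categories. Real-valued functions are ordered pointwise, and $\pi_1,\pi_2$ denote product projections.

\section{Motivation}\label{sec:motivation}

Consider a machine $c=\langle o,t\rangle\colon X\to[0,1]\times X$, in which a state $x$ emits the number $o(x)$ and moves to $t(x)$. A natural distance between two states is $\sup_{n\ge0}2^{-n}|o(t^nx)-o(t^ny)|$. It is the least fixed point of the operator
\[
(\Phi d)(x,y)=\max\big\{|o(x)-o(y)|,\ \tfrac12\,d(t(x),t(y))\big\}.
\]
We can approach it from above, through the pseudometrics $e$ with $\Phi e\le e$, or from below, through estimates such as $0,\Phi0,\Phi\Phi0,\dots$ that come from watching the machine run.

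For finality, we must compare a distance on the codomain of a homomorphism with an upper bound on its domain. Moving the upper bound forward takes an extra construction, because merging states can break the triangle inequality. Moving a lower bound backward only requires composing with the homomorphism, and the result is still a lower bound, since a state and its image emit the same numbers. We will therefore work from below, and make validity along all incoming homomorphisms the definition of a lower bound.

\section{Pseudometric Spaces and Liftings}\label{sec:pmet}

As in \cite{BBKK18}, distances lie in $[0,\top]$ for a fixed $\top\in\,]0,\infty]$.

\begin{definition}[Pseudometric Spaces]
A \emph{pseudometric} on $X$ is a symmetric function $d\colon X\times X\to[0,\top]$ that vanishes on the diagonal and satisfies the triangle inequality. It is a \emph{metric} if it vanishes only on the diagonal. For $f\colon Y\to X$ we write $f^*d:=d\circ(f\times f)$, which is a pseudometric on $Y$. A map $f\colon(Y,e)\to(X,d)$ is \emph{nonexpansive} if $f^*d\le e$ and an \emph{isometry} if $f^*d=e$. Pseudometric spaces and nonexpansive maps form the category $\PMet$.
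\end{definition}

We need two elementary constructions.

\begin{lemma}[Suprema and Metric Quotients]\label{lem:basic}\leavevmode
\begin{enumerate}
\item The pointwise supremum of a nonempty set of pseudometrics on $X$ is a pseudometric.
\item Every pseudometric space has a surjective isometry $q$ onto a metric space, its \emph{metric quotient}, such that each nonexpansive map into a metric space factors through $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The supremum $s$ is symmetric and vanishes on the diagonal. Each member $d$ of the set satisfies $d(x,x'')\le s(x,x')+s(x',x'')$, hence so does $s$.

(2) Identify points at distance $0$. By the triangle inequality this is an equivalence relation and distances depend only on the classes. A nonexpansive map into a metric space is constant on each class.
\end{proof}

\begin{definition}[Lifting]
A \emph{lifting} of $F$ is an endofunctor $\LF$ on $\PMet$ of the form $\LF(X,d)=(FX,d^F)$ and $\LF f=Ff$. It \emph{preserves isometries} if $\LF f$ is an isometry whenever $f$ is, and it \emph{preserves metrics} if $d^F$ is a metric whenever $d$ is.
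\end{definition}

\section{Bisimilarity Pseudometrics}\label{sec:main}

We fix an arbitrary lifting $\LF$. For a coalgebra $c\colon X\to FX$ and a pseudometric $d$ on $X$ we put $\Phi_c d:=c^*(d^F)$.

\begin{definition}[Invariant, Sound Pseudometric]\label{def:sound}
A pseudometric $d$ on $X$ is an \emph{invariant} of $c$ if $\Phi_c d\le d$. It is \emph{sound} for $c$ if $f^*d\le e$ for every coalgebra $b$, every invariant $e$ of $b$ and every homomorphism $f$ from $b$ to $c$.
\end{definition}

Thus an $\LF$-coalgebra is the same as an $F$-coalgebra with an invariant. The sound pseudometrics form a subset of $[0,\top]^{X\times X}$ that contains $0$.

There is one calculation to make. Let $f$ be a homomorphism from $b\colon Y\to FY$ to $c$, and let $e$ and $d$ be any pseudometrics on $Y$ and $X$. Since $c\circ f=Ff\circ b$, and since $Ff$ is nonexpansive whenever $f$ is,
\begin{equation}\label{eq:step}
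f^*d\le e\quad\Longrightarrow\quad f^*(\Phi_c d)=b^*(Ff)^*(d^F)\le b^*(e^F)=\Phi_b e .
\end{equation}
If $\LF$ preserves isometries, equality on the left gives equality on the right. For $f=\id$, the implication says that $\Phi_c$ is monotone.

\begin{lemma}[The Greatest Sound Pseudometric]\label{lem:sup}
Let $d_c$ be the supremum of all pseudometrics that are sound for $c$. Then $d_c$ is sound, and it is the least invariant of $c$ and the least fixed point of $\Phi_c$.
\end{lemma}

\begin{proof}
Let $b,e,f$ be as in Definition~\ref{def:sound}. The supremum is pointwise, so $f^*d_c\le e$. By \eqref{eq:step}, also $f^*(\Phi_c d_c)\le\Phi_b e\le e$. Hence both $d_c$ and $\Phi_c d_c$ are sound, and the latter gives $\Phi_c d_c\le d_c$. So $d_c$ is an invariant, and soundness for $f=\id$ says that it is the least one. By monotonicity $\Phi_c d_c$ is an invariant too, whence $\Phi_c d_c=d_c$. Every other fixed point is an invariant and so lies above $d_c$.
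\end{proof}

In particular, $d_c$ is the pseudometric of the same name in \cite[Lemma~6.1]{BBKK18}. We can now prove the main theorem.

\begin{theorem}[Final Coalgebras for Liftings]\label{thm:main}
Let $z\colon Z\to FZ$ be a final $F$-coalgebra. For a coalgebra $c\colon X\to FX$ let $\bd_c(x,y):=d_z(\final{x}_c,\final{y}_c)$ be its \emph{bisimilarity pseudometric}.
\begin{enumerate}
\item The map $z\colon(Z,d_z)\to\LF(Z,d_z)$ is an isometry and a final $\LF$-coalgebra.
\item If $\LF$ preserves isometries, then $\bd_c=d_c$.
\item If $\LF$ preserves metrics, then $d_z$ is a metric. Hence $\bd_c(x,y)=0$ if and only if $\final{x}_c=\final{y}_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The equation $\Phi_z d_z=d_z$ says that $z$ is an isometry. For an $\LF$-coalgebra $c\colon(X,e)\to\LF(X,e)$, the unique $F$-homomorphism $\final{\cdot}_c$ is a nonexpansive map $(X,e)\to(Z,d_z)$ because $d_z$ is sound.

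(2) Write $f=\final{\cdot}_c$, so that $\bd_c=f^*d_z$. Soundness of $d_z$ gives $\bd_c\le d_c$. The equality case of \eqref{eq:step} gives $\Phi_c\bd_c=f^*(\Phi_z d_z)=\bd_c$, and so $d_c\le\bd_c$.

(3) Let $q\colon(Z,d_z)\to(Q,m)$ be the metric quotient. The map $Fq\circ z$ is nonexpansive and its codomain $\LF(Q,m)$ is a metric space, so $Fq\circ z=b\circ q$ for some $b\colon Q\to FQ$. This says that $q$ is a homomorphism from $z$ to $b$. By finality $\final{\cdot}_b\circ q=\id_Z$. Thus $q$ is injective, which means that $d_z$ is a metric.
\end{proof}

The argument for (2) does not use finality. It shows that every homomorphism from $b$ to $c$ is nonexpansive for $d_b$ and $d_c$, and is an isometry if $\LF$ preserves isometries. So all of \cite[Lemma~6.1]{BBKK18} follows as well.

The argument for (3) applies the lifting to a single metric space, and this gives an exact criterion.

\begin{corollary}[Criterion for a Metric]\label{cor:criterion}
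Let $z$ be a final coalgebra and $(Q,m)$ the metric quotient of $(Z,d_z)$. Then $d_z$ is a metric if and only if $m^F$ is a metric.
\end{corollary}

\begin{proof}
If $m^F$ is a metric, the proof of Theorem~\ref{thm:main}(3) applies unchanged. If $d_z$ is a metric, then $q$ is an isomorphism in $\PMet$. So is $z$, since the structure map of a final coalgebra is invertible \cite{Lam68}. Hence $\LF(Q,m)\cong\LF(Z,d_z)\cong(Z,d_z)$ is a metric space.
\end{proof}

The criterion covers natural liftings that do not preserve metrics.

\begin{example}[Countably Branching Systems]\label{ex:countable}
Let $\top=\infty$ and let $F$ be the countable powerset functor. Like every accessible set functor, it has a final coalgebra \cite{Bar93}. We lift it by the Hausdorff distance
\[
d^F(A,B)=\max\Big\{\sup_{x\in A}\inf_{y\in B}d(x,y),\ \sup_{y\in B}\inf_{x\in A}d(x,y)\Big\}.
\]
Metrics are not preserved, as $\mathbb{Q}\cap[0,1]$ and $\mathbb{Q}\,\cap\,]0,1]$ are at distance $0$.

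Define a pseudometric $e$ on $Z$ by $e(x,y)=0$ if $d_z(x,y)$ is finite and $e(x,y)=\infty$ otherwise. If $(\Phi_z e)(x,y)>0$, then one of the sets $z(x),z(y)$ has an element at infinite $d_z$-distance from all elements of the other. In that case $d_z(x,y)=(\Phi_z d_z)(x,y)=\infty$, so $e(x,y)=\infty$. Hence $e$ is an invariant, and $d_z\le e$ shows that $d_z$ takes only the values $0$ and $\infty$. Distinct points of $Q$ are thus infinitely far apart, and so are distinct subsets of $Q$. By Corollary~\ref{cor:criterion}, $d_z$ is a metric.
\end{example}

\section{The Kantorovich and Wasserstein Liftings}\label{sec:liftings}

Theorem~\ref{thm:main} is applied in \cite{BBKK18} to two families of liftings. To make those applications self-contained, we give condensed versions of the known proofs that they are liftings with the required preservation properties.

Let $V=[0,\top]$ with the metric $|r-r'|$, where $|\infty-\infty|=0$. Both liftings depend on an \emph{evaluation function} $\ev\colon FV\to V$. For $w\in FW$ and $\varphi\colon W\to V$ we write $\E_w[\varphi]:=\ev(F\varphi(w))$, by analogy with expected values. Functoriality of $F$ gives
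\begin{equation}\label{eq:change}
\E_{Fp(w)}[\varphi]=\E_w[\varphi\circ p]\qquad\text{for }p\colon W\to X,\ \varphi\colon X\to V .
\end{equation}

\subsection{The Kantorovich Lifting}

For a pseudometric space $(X,d)$ and $s,t\in FX$ let
\[
d^{\uparrow}(s,t):=\sup\big\{\,|\E_s[\varphi]-\E_t[\varphi]|\ \big|\ \varphi\colon(X,d)\to V\text{ nonexpansive}\big\}.
\]

\begin{theorem}[Kantorovich Lifting]
The assignment $d\mapsto d^\uparrow$ defines a lifting that preserves isometries.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, $d^\uparrow$ is a pseudometric. Let $f\colon(X,d)\to(Y,e)$ be nonexpansive. By \eqref{eq:change}, $(Ff)^*(e^\uparrow)$ is the supremum defining $d^\uparrow$, restricted to the functions $\psi\circ f$ with $\psi\colon(Y,e)\to V$ nonexpansive. So it is at most $d^\uparrow$. If $f$ is an isometry, every nonexpansive $\varphi$ has this form. Indeed, following McShane \cite{McS34}, put
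\[
\psi(y):=\min\Big\{\top,\ \inf_{x\in X}\big(\varphi(x)+e(f(x),y)\big)\Big\}.
\]
The triangle inequality makes $\psi$ nonexpansive. Moreover $\psi(f(x'))=\varphi(x')$, because $\varphi(x')\le\varphi(x)+d(x,x')$ with equality for $x=x'$.
\end{proof}

\subsection{The Wasserstein Lifting}

A \emph{plan} from $s\in FX$ to $t\in FX$ is a triple $(w,p,q)$ with $w\in FW$ for some set $W$ and maps $p,q\colon W\to X$ such that $Fp(w)=s$ and $Fq(w)=t$. Its \emph{cost} is $\E_w[d(p,q)]$, where $d(p,q):=d\circ\langle p,q\rangle$. Let $d^\downarrow(s,t)$ be the infimum of these costs, with $\inf\emptyset=\top$.

The definition in \cite{BBKK18} uses only \emph{couplings}, the plans with $W=X\times X$ and $p,q$ the projections. It gives the same costs: by \eqref{eq:change}, a plan $(w,p,q)$ costs as much as the coupling $F\langle p,q\rangle(w)$.

\begin{definition}[Well-Behaved Evaluation Function \cite{BBKK18}]
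The function $\ev$ is \emph{well-behaved} if the following hold.
\begin{itemize}
\item[W1.] $\varphi\le\psi$ implies $\E_w[\varphi]\le\E_w[\psi]$.
\item[W2.] $|\E_w[\pi_1]-\E_w[\pi_2]|\le\E_w[\,|\pi_1-\pi_2|\,]$ for all $w\in F(V\times V)$.
\item[W3.] $\ev^{-1}[\{0\}]$ is the image of $Fi$, where $i\colon\{0\}\hookrightarrow V$.
\end{itemize}
\end{definition}

For $\varphi,\psi,\chi\colon W\to V$ and $w\in FW$, applying W2 to $F\langle\varphi,\psi\rangle(w)$ and then W1 gives
\begin{equation}\label{eq:lip}
|\varphi-\psi|\le\chi\quad\Longrightarrow\quad|\E_w[\varphi]-\E_w[\psi]|\le\E_w[\chi].
\end{equation}

If $F$ preserves weak pullbacks, we can \emph{glue} along any equation $Fg(w)=Fh(w')$. That is, for the pullback projections $\alpha,\beta$, which satisfy $g\alpha=h\beta$, there is an element $v$ with $F\alpha(v)=w$ and $F\beta(v)=w'$. Here and below, juxtaposition of maps denotes composition.

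\begin{theorem}[Wasserstein Lifting]
Let $F$ preserve weak pullbacks and let $\ev$ be well-behaved. Then $d\mapsto d^\downarrow$ defines a lifting that preserves isometries, and $d^\uparrow\le d^\downarrow$. If $d$ is a metric and the infimum defining $d^\downarrow$ is attained whenever it is $0$, then $d^\downarrow$ is a metric.
\end{theorem}

\begin{proof}
\emph{Pseudometric.} The plan $(s,\id,\id)$ has cost $0$ by W3, and exchanging $p$ and $q$ gives symmetry. Given plans $(w,p,q)$ from $s$ to $t$ and $(w',p',q')$ from $t$ to $u$, glue along $Fq(w)=Fp'(w')$ to obtain $v,\alpha,\beta$. Then $(v,p\alpha,q'\beta)$ is a plan from $s$ to $u$. Since $q\alpha=p'\beta$, we have
\[
|d(p\alpha,q'\beta)-d(p\alpha,q\alpha)|\le d(p'\beta,q'\beta).
\]
By \eqref{eq:lip} and \eqref{eq:change}, the new plan costs at most the sum of the two given costs. Taking infima yields the triangle inequality. If one of the two plans does not exist, the inequality holds because one summand is $\top$.

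\emph{Functoriality.} Let $f\colon(X,d)\to(Y,e)$ be nonexpansive. A plan $(w,p,q)$ from $s$ to $t$ gives the plan $(w,fp,fq)$ from $Ff(s)$ to $Ff(t)$, which costs no more by W1.

\emph{Isometries.} Let $f$ be an isometry and $(w,p,q)$ a plan from $Ff(s)$ to $Ff(t)$. Glue along $Fp(w)=Ff(s)$ to obtain $v,\alpha,\beta$ with $p\alpha=f\beta$. Then glue along $F(q\alpha)(v)=Ff(t)$ to obtain $v',\alpha',\beta'$ with $q\alpha\alpha'=f\beta'$. Now $(v',\beta\alpha',\beta')$ is a plan from $s$ to $t$. It has the same cost as $(w,p,q)$, because $d(\beta\alpha',\beta')=e(p,q)\circ\alpha\alpha'$ and $F(\alpha\alpha')(v')=w$.

\emph{Comparison.} For a plan $(w,p,q)$ from $s$ to $t$ and a nonexpansive $\varphi$ we have $|\varphi p-\varphi q|\le d(p,q)$. By \eqref{eq:lip}, $|\E_s[\varphi]-\E_t[\varphi]|$ is at most the cost of the plan. This step uses only W1 and W2.

\emph{Metrics.} Let $d$ be a metric and $(w,p,q)$ a plan from $s$ to $t$ of cost $0$. By W3, $F(d(p,q))(w)=Fi(w')$ for some $w'\in F\{0\}$. Gluing gives $v,\alpha$ with $F\alpha(v)=w$ and $d(p\alpha,q\alpha)=0$. Hence $p\alpha=q\alpha$, and $s=F(p\alpha)(v)=F(q\alpha)(v)=t$.
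\end{proof}

When $F$ has a final coalgebra, parts (1) and (2) of Theorem~\ref{thm:main} therefore apply to both liftings. Part (3) applies to the Wasserstein lifting whenever distance $0$ is always witnessed by a coupling.

\section{Conclusion, Related and Future Work}\label{sec:conclusion}

The least invariant of a coalgebra is also its greatest sound pseudometric. Starting from the second description, a single closure property gives both the fixed point and finality. Passing to the metric quotient then settles when the final coalgebra is a metric space.

\subsection{Related Work}

Theorem~\ref{thm:main} and the theorems of Section~\ref{sec:liftings} are due to Baldan, Bonchi, Kerstan and K\"onig \cite{BBKK14,BBKK18}. Our contribution is the proof of parts (1) and (3), together with Corollary~\ref{cor:criterion}. The inequality $d_c\le\bd_c$ in part (2) is proved as in \cite[Lemma~6.1]{BBKK18}.

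The closest earlier proof of part (1) is that of Hofmann and Nora \cite[Section~2]{HN20}. They show more generally that, for a lifting along a topological functor, the forgetful functor between the categories of coalgebras is topological. For pseudometric spaces their argument verifies two facts: invariants are closed under meets in the lattice of pseudometrics, which are not pointwise, and under direct images along homomorphisms. Lemma~\ref{lem:sup} needs neither fact. Its proof is modeled on Tarski's fixed-point argument \cite{Tar55}, with lower bounds tested along all homomorphisms instead of the identity alone. In the language of topological functors, our supremum is the final lift of the family of all homomorphisms from $\LF$-coalgebras into $c$.

Showing that a relation implies behavioral equivalence by turning its quotient into a coalgebra goes back to Aczel and Mendler \cite{AM89}. Two-valued counterparts of part (3) were proved by Marti and Venema \cite{MV15} for lax extensions that preserve diagonals, and by Forster et al.\ \cite[Appendix~A.14]{FGH23}, who use the quotient map for liftings to equivalence relations. Our proof carries this idea over to arbitrary pseudometric liftings. Omitting the hypothesis on the final chain does not enlarge the class of functors: by a theorem of Ad\'amek and Koubek \cite{AK95}, which we do not use, the final chain of a set functor converges whenever a final coalgebra exists.

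We claim no new idea in Section~\ref{sec:liftings}. The Kantorovich argument follows \cite{BBKK18}. Gluing comes from transportation theory \cite{Vil09}, and plans are the analogue of pairs of random variables. The coupling construction for functors goes back to Hofmann \cite{Hof07}. It has since been treated through fibrations by Bonchi, K\"onig and Petri\c{s}an \cite{BKP18} and through fuzzy lax extensions by Wild and Schr\"oder \cite{WS22}.

\subsection{Future Work}

Applying Corollary~\ref{cor:criterion} requires some knowledge of the metric quotient, which in Example~\ref{ex:countable} came from a suitable invariant. It would be useful to have conditions on the evaluation function alone that imply the criterion without implying preservation of all metrics.

\end{document}
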